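# Stochastic differential equations with log-Lipschitz coefficients: a short proof of the homeomorphism property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Fang and Zhang that an Itô equation with compactly supported log-Lipschitz coefficients generates a flow of homeomorphisms. The assumption on the supports is not needed. One application of Itô's formula bounds the distance between two solutions from above and from below, and the Borel–Cantelli lemma makes this bound uniform in the initial values. Continuity, injectivity and properness are all read off from the resulting inequality.

## 0. Introduction

Consider on $\mathbf R^d$ the Itô equation

$$dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt, \tag{0.1}$$

where $W$ is an $m$-dimensional Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. Matrices carry the Hilbert–Schmidt norm. We assume that there are $C>0$ and $0<\delta<1$ such that, for $0<|x-y|\le\delta$,

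$$\|\sigma(x)-\sigma(y)\|^2\le C|x-y|^2\log\frac1{|x-y|},\qquad |b(x)-b(y)|\le C|x-y|\log\frac1{|x-y|}. \tag{H}$$

For Lipschitz coefficients, the solutions form a flow of homeomorphisms (see [Ku]). Logarithmic moduli arise in the diffusion on the circle studied by Malliavin [Ma]; see also [RZ]. Under (H), Fang and Zhang obtain a version of the solution that is continuous in $(t,x)$ [FZ1, Theorem 2.3]; see also [FZ2]. Their main result [FZ1, Theorem 3.1] states that this version is a flow of homeomorphisms when $\sigma$ and $b$ have compact support. Homeomorphic flows under logarithmic moduli are also the subject of X. Zhang [Zh1]. Theorem 3.1 below contains both theorems of [FZ1]. What we claim as new is the proof, not the statement.

The proofs known to us follow Kunita's plan. In [FZ1], one first shows that two given solutions never meet. Positive and negative moments of their distance are then estimated by nonlinear Gronwall inequalities. Kolmogorov's criterion is applied twice, to $X_t(x)$ and to $|X_t(x)-X_t(y)|^{-1}$, and a topological argument gives surjectivity. Our proof needs no moment estimate, Gronwall inequality, stopping time or truncation, and no prior non contact result. The two uses of Kolmogorov's criterion are replaced by one geometric series.

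Several ingredients are borrowed. The closest work is that of Bahlali, Hakassou and Ouknine [BHO]. They take inequalities like (1.1) below as their hypothesis and estimate moments of a regularized distance, obtaining uniqueness, non contact and continuity. The logarithm of a regularized distance is the functional of Crippa and De Lellis [CD], used for stochastic equations in [Zh2]. Chaining along grids is the classical argument behind Kolmogorov's criterion; see [Sc] for its use with flows. Composition of flows over short intervals appears in [FZ1]. The simplification comes from keeping *both* sides of one estimate, for *all* pairs of grid points.

Besides basic Itô calculus, we use three classical results.

**(A)** (Skorokhod, Yamada–Watanabe; [IW, Ch. IV, §§1–2].) If $\sigma$ and $b$ are continuous with at most linear growth, solutions of (0.1) do not explode. If pathwise uniqueness also holds, there is a unique strong solution $X_t(x)$ starting from each $x$.

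**(B)** (Exponential inequality; [RY, Ch. IV, §3].) If $M$ is a continuous local martingale with $M_0=0$ and $\langle M\rangle_T\le v$ for a constant $v>0$, then $P(\sup_{t\le T}|M_t|\ge a)\le 2e^{-a^2/(2v)}$ for $a>0$.

**(C)** (Invariance of domain; [Ha, Theorem 2B.3].) A continuous injective map from $\mathbf R^d$ to $\mathbf R^d$ is open.

In section 1 we estimate the distance between two solutions. In section 2 we make the estimate uniform in the initial values, and in section 3 we deduce the theorem. Section 4, which is independent of the others, gives a brief proof of the non contact property for the more general moduli of [FZ1].

## 1. Distance between two solutions

In sections 1 to 3 we assume (H). Fix an integer $n_0\ge1$ with $8^{-n_0}\le\delta$, and set

$$K=5C,\qquad T=\frac1{80Kd},\qquad \rho_n(z)=\bigl(|z|^2+8^{-2n}\bigr)^{1/2}.$$

**Lemma 1.1.** *For $n\ge n_0$ and all $x,y\in\mathbf R^d$,*

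$$\|\sigma(x)-\sigma(y)\|^2\le Kn\,\rho_n(x-y)^2,\qquad |b(x)-b(y)|\le Kn\,\rho_n(x-y). \tag{1.1}$$

**Proof.** Let $\varepsilon=8^{-n}$. Cut the segment $[x,y]$ into at most $1+|x-y|/\varepsilon$ pieces of length at most $\varepsilon$. The right sides of (H) increase with $|x-y|$ on $(0,1/e]$, so summing over the pieces gives

$$\|\sigma(x)-\sigma(y)\|\le(\varepsilon+|x-y|)\sqrt{Cn\log 8},\qquad |b(x)-b(y)|\le(\varepsilon+|x-y|)\,Cn\log 8 .$$

Now use $\varepsilon+|x-y|\le\sqrt2\,\rho_n(x-y)$ and $2\log8<5$. ∎

**Lemma 1.2.** *Let $X,Y$ be solutions of (0.1), let $Z=X-Y$, and let $n\ge n_0$. Outside an event of probability at most $2e^{-10dn}$,*

$$2^{-n}|Z_0|-4^{-n}\le|Z_t|\le2^n|Z_0|+4^{-n}\qquad\text{for all }t\le T. \tag{1.2}$$

**Proof.** The function $f=\log\rho_n$ is smooth on $\mathbf R^d$, with

$$\nabla f(z)=\frac z{\rho_n(z)^2},\qquad \nabla^2f(z)=\frac1{\rho_n(z)^2}\Bigl(I-\frac{2zz^*}{\rho_n(z)^2}\Bigr).$$

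Thus $|\nabla f|\le\rho_n^{-1}$, and $\nabla^2f$ has operator norm at most $\rho_n^{-2}$. Put $\Sigma_s=\sigma(X_s)-\sigma(Y_s)$ and $\beta_s=b(X_s)-b(Y_s)$. Itô's formula gives $f(Z_t)-f(Z_0)=M_t+A_t$, where

$$M_t=\int_0^t\nabla f(Z_s)\cdot\Sigma_s\,dW_s,\qquad A_t=\int_0^t\Bigl(\nabla f(Z_s)\cdot\beta_s+\tfrac12\operatorname{tr}\bigl(\Sigma_s^*\nabla^2f(Z_s)\Sigma_s\bigr)\Bigr)ds .$$

By (1.1) the factors $\rho_n(Z_s)$ cancel, leaving the deterministic bounds

$$\langle M\rangle_T\le KnT=\frac n{80d},\qquad \sup_{t\le T}|A_t|\le\tfrac32KnT\le\frac n{10}.$$

By (B), $\sup_{t\le T}|M_t|<n/2$ outside an event of probability at most $2e^{-10dn}$. Since $\frac12+\frac1{10}<\log2$, outside this event

$$2^{-n}\rho_n(Z_0)\le\rho_n(Z_t)\le2^n\rho_n(Z_0)\qquad\text{for all }t\le T.$$

As $|z|\le\rho_n(z)\le|z|+8^{-n}$, this implies (1.2). ∎

If $Z_0=0$, letting $n\to\infty$ in Lemma 1.2 gives $Z=0$ on $[0,T]$ almost surely. Repeating this on successive intervals proves pathwise uniqueness. By (1.1) the coefficients grow at most linearly, so (A) provides the unique global solution $X_t(x)$.

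## 2. Continuous dependence on initial values

Let $Q_n=[-4^n,4^n]^d$ and $c=11\sqrt d$.

**Theorem 2.1.** *There are a random continuous map $\varphi:[0,T]\times\mathbf R^d\to\mathbf R^d$, with $\varphi_0=\mathrm{id}$, and a random integer $N$ with the following properties.*

*(i) Almost surely, for all $n\ge N$, $x,y\in Q_n$ and $t\le T$,*

$$2^{-n}|x-y|-c\,4^{-n}\le|\varphi_t(x)-\varphi_t(y)|\le2^n|x-y|+c\,4^{-n}. \tag{2.1}$$

*(ii) For every $\mathcal F_0$-measurable random vector $\xi$, the process $\varphi_t(\xi)$ solves (0.1) on $[0,T]$ with initial value $\xi$.*

**Proof. Step 1: grid points.** Let $G_n=Q_n\cap8^{-n}\mathbf Z^d$, and fix a solution $X_t(u)$ for each of the countably many $u\in\bigcup_nG_n$. The grid $G_n$ has at most $(3\cdot32^n)^d$ points, hence at most $9^d2^{10dn}$ pairs of points. Since $\sum_n2^{10dn}e^{-10dn}<\infty$, Lemma 1.2 and the Borel–Cantelli lemma give, almost surely, an integer $N\ge n_0$ such that

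$$2^{-n}|u-v|-4^{-n}\le|X_t(u)-X_t(v)|\le2^n|u-v|+4^{-n} \tag{2.2}$$

for all $n\ge N$, $u,v\in G_n$ and $t\le T$. On the exceptional null set we put $\varphi_t=\mathrm{id}$.

**Step 2: all points.** Let $x_k$ be obtained by rounding each coordinate of $x$ down to a multiple of $8^{-k}$. Both $|x-x_k|$ and $|x_{k+1}-x_k|$ are at most $\sqrt d\,8^{-k}$. If $x\in Q_n$ and $k\ge n\ge N$, then $x_k,x_{k+1}\in G_{k+1}$, so (2.2) gives

$$\sup_{t\le T}|X_t(x_{k+1})-X_t(x_k)|\le2^{k+1}\sqrt d\,8^{-k}+4^{-k-1}\le3\sqrt d\,4^{-k}.$$

Therefore $\varphi_t(x)=\lim_kX_t(x_k)$ exists for every $x$, uniformly in $t\le T$. We have $\varphi_0(x)=x$ and

$$\sup_{t\le T}|\varphi_t(x)-X_t(x_n)|\le4\sqrt d\,4^{-n}\qquad(n\ge N,\ x\in Q_n).$$

Combining this with (2.2) for $u=x_n$ and $v=y_n$ gives (2.1), because $1+2\sqrt d+8\sqrt d\le c$.

Each path $t\mapsto\varphi_t(x)$ is continuous, being a uniform limit of continuous paths. By (2.1),

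$$\limsup_{y\to x}\ \sup_{t\le T}|\varphi_t(y)-\varphi_t(x)|\le c\,4^{-n}$$

for all large $n$, so this limit is zero. Hence $\varphi$ is jointly continuous.

**Step 3: the equation.** The rounded vector $\xi_k$ is $\mathcal F_0$-measurable and takes countably many values. So $X_t(\xi_k)=\sum_u\mathbf 1_{\{\xi_k=u\}}X_t(u)$ solves (0.1) with initial value $\xi_k$. Almost surely these solutions converge to $\varphi_t(\xi)$ uniformly on $[0,T]$, and the limit is thus adapted. Since $\sigma$ and $b$ are continuous, the integrands in (0.1) also converge uniformly, almost surely. The integrals therefore converge in probability, which proves (ii). ∎

## 3. Flow of homeomorphisms

**Theorem 3.1.** *Assume (H). The solution of (0.1) has a version $\Phi_t(x)$ such that, almost surely, $(t,x)\mapsto\Phi_t(x)$ is continuous on $[0,\infty)\times\mathbf R^d$ and $\Phi_t$ is a homeomorphism of $\mathbf R^d$ for every $t\ge0$.*

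**Proof. Step 1: the interval $[0,T]$.** Fix an outcome for which Theorem 2.1(i) holds, and let $t\le T$ be arbitrary.

If $x\ne y$, choose $n\ge N$ so large that $x,y\in Q_n$ and $2^n|x-y|>c$. The left side of (2.1) is then positive, so $\varphi_t$ is injective.

If $|x|>4^N$, choose $n$ with $4^{n-1}<|x|\le4^n$. Then (2.1) with $y=0$ gives

$$|\varphi_t(x)-\varphi_t(0)|\ge2^{n-2}-c\ge\tfrac14|x|^{1/2}-c .$$

Thus $\varphi_t$ is proper, and its image is closed. By (C), $\varphi_t$ is an open map. Its image is therefore all of $\mathbf R^d$, and $\varphi_t$ is a homeomorphism.

**Step 2: all times.** The number $T$ depends only on $C$ and $d$. For each $k\ge0$, let $\varphi^k$ be the map given by Theorem 2.1 for the Brownian motion $W_{kT+t}-W_{kT}$ and the filtration $(\mathcal F_{kT+t})_{t\ge0}$. Define

$$\Phi_0=\mathrm{id},\qquad \Phi_{kT+t}=\varphi^k_t\circ\Phi_{kT}\quad(0\le t\le T).$$

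Outside a countable union of null sets, $\Phi$ is jointly continuous and every $\Phi_t$ is a finite composition of homeomorphisms.

Fix $x$. Applying Theorem 2.1(ii) successively to the $\mathcal F_{kT}$-measurable vectors $\xi=\Phi_{kT}(x)$ shows that $\Phi_t(x)$ solves (0.1) on $[0,\infty)$ with initial value $x$. By pathwise uniqueness, it is indistinguishable from $X_t(x)$. ∎

## 4. Non contact property

Under (H), the non contact property is part of Theorem 3.1. In [FZ1, Theorem 1.1] it is proved for more general moduli; see [YO] for an earlier result of this kind. For completeness, we show that it follows from the classical argument of McKean [Mc] for the inaccessibility of a point.

**Proposition 4.1.** *Let $r:(0,\delta]\to(0,\infty)$ be of class $C^1$, with $r(s)\to\infty$ and $sr'(s)/r(s)\to0$ as $s\to0$, and with $\int_0^\delta\frac{ds}{sr(s)}=\infty$. Assume (H) with $\log\frac1{|x-y|}$ replaced by $r(|x-y|^2)$. Then two non-exploding solutions $X,Y$ starting from distinct points almost surely never meet.*

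**Proof.** Choose $\psi\in C^2(0,\infty)$ that equals $\int_s^\delta\frac{du}{ur(u)}$ for small $s$ and vanishes for $s\ge\delta^2$. By the assumptions on $r$, we have $\psi(0+)=\infty$, and the functions

$$1/r(s),\qquad sr(s)\,\psi'(s),\qquad s^2r(s)\,\psi''(s)$$

are bounded on $(0,\delta^2]$.

Let $R_t=|X_t-Y_t|^2$, and let $\tau$ be its first zero. When $0<R_t\le\delta^2$, the drift of $R$ is at most $3CR_t\,r(R_t)$ in absolute value, and its quadratic variation has rate at most $4CR_t^2\,r(R_t)$. Itô's formula therefore gives

$$\psi(R_t)=\psi(R_0)+\int_0^t\alpha_s\,dW_s+\int_0^t\gamma_s\,ds\qquad(t<\tau),$$

with $\alpha$ and $\gamma$ bounded by a constant. Set both equal to zero from $\tau$ on. The right side is then a finite continuous process on $[0,\infty)$. On $\{\tau<\infty\}$, however, the left side tends to $\infty$ as $t\uparrow\tau$. Hence $\tau=\infty$ almost surely. ∎
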